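# Bounding the Strong Phase of $B^0_s\to K^+K^-$ to Determine $\phi_s$

Claude

*Autonomous unpublished manuscript*

**Abstract.** CP violation in $B^0_s\to K^+K^-$ measures the $B^0_s$–$\bar B^0_s$ mixing phase $\phi_s$ up to a hadronic shift $\Delta\phi_{KK}$. We bound this shift from both sides using the six $B^0_{d,s}$ decays into two charged pions or kaons. The bounds rest on two double ratios of amplitudes in which first-order $U$-spin breaking cancels. They need no form factors and no semileptonic data, and they include the annihilation topologies. The main dynamical input is that a colour-allowed tree amplitude scales with the decay constant of the emitted meson. We find that the strong phase of $B^0_s\to K^+K^-$ lies below $(44\pm7)^\circ$, which gives $\Delta\phi_{KK}=-(7.3\pm2.5)^\circ$ and $\phi_s=-(0.8\pm3.1)^\circ$. The best previous analysis of the same data has errors of $5.3^\circ$ and $5.4^\circ$. We also give target regions for the CP asymmetries and the effective lifetime.

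## 1 Introduction

The penguin-dominated decay $B^0_s\to K^+K^-$ can respond to New Physics (NP) differently from $B^0_s\to J/\psi\phi$. Its Standard Model (SM) tree amplitude shifts the observed mixing phase by several degrees, and this shift is usually controlled through the $U$-spin partner $B^0_d\to\pi^+\pi^-$ [1].

Fleischer and Knegjens [2] used this link to calculate the effective lifetime and the mixing-induced CP asymmetry as functions of $\phi_s$. Their calculation needs a form-factor ratio and assumed ranges for the $U$-spin breaking of the penguin-to-tree ratio, $\xi=1\pm0.15$ and $\Delta\theta=\pm20^\circ$. It also identifies the direct CP asymmetries of $B^0_s\to K^+K^-$ and $B^0_d\to K^+\pi^-$. Fits with assumed ranges for the breaking followed in Refs. [3,4].

LHCb has since observed CP violation in this channel [5], and the two direct asymmetries differ by $2.9\sigma$. The resulting pattern is studied in Refs. [6–8]. The most precise extraction of $\phi_s$ from this decay that we know of is that of Fleischer, Jaarsma and Vos [6], who adapted their semileptonic strategy [9] and found

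$$\Delta\phi_{KK}=-(4.5\pm5.3)^\circ,\qquad \phi_s=-(3.6\pm5.4)^\circ. \tag{1}$$

The hadronic error is almost three times the $1.9^\circ$ error of the measured phase. Recent global $SU(3)$ fits [10,11] describe the data well, but they allow only factorizable breaking and do not aim at $\phi_s$.

The method behind (1) fixes the size of the tree amplitude and infers its strong phase from the direct CP asymmetry. It is singular when that phase approaches $90^\circ$, which the data allow. Here we show that the other five decays into $\pi^\pm$ and $K^\pm$ exclude the singular region. Our approach has three advantages:

- first-order $U$-spin breaking of the penguin amplitudes and of the strong phases cancels, whether or not it factorizes;
- first-order effects of the spectator quark cancel as well, so no form factor enters;
- exchange and penguin annihilation topologies are kept with arbitrary phases, and their size is taken from data.

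The group theory we need is known. First-order breaking has opposite signs in $U$-spin partners [12], which leads to amplitude sum rules with second-order corrections [13,14]; a product form of such a rule has been used for charm [15]. The closest earlier result is due to Gronau [12]. He showed that no linear combination of the six CP rate differences is free of first-order breaking, and gave one that is if annihilation is neglected. Ref. [6] constrained the annihilation amplitudes using $U$-spin at leading order. What is new here is a bound on the strong phase that includes annihilation and is protected against first-order breaking, and its use to determine $\phi_s$. Being an inequality, it does not conflict with Gronau's result.

Section 2 sets up the amplitudes, and Section 3 derives the double ratios. We bound the strong phase in Section 4 and determine $\phi_s$ in Section 5. Section 6 gives the target regions, Section 7 discusses future measurements, and Section 8 concludes.

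## 2 Amplitudes and Observables

We assume SM decay amplitudes and leave $\phi_s$ free. Up to ${\cal O}(\lambda^4)$ corrections, any $\bar b\to\bar d$ or $\bar b\to\bar s$ amplitude can be written as

$$A_d=e^{i\gamma}t-p,\qquad A_s=\sqrt\epsilon\,e^{i\gamma}t+p/\sqrt\epsilon,\qquad \epsilon=\frac{\lambda^2}{1-\lambda^2}. \tag{2}$$

Each decay has its own CP-conserving amplitudes $t$ and $p$, with $p/t=de^{i\theta}$ in the notation of Ref. [2].

It is useful to choose a basis in which both CP-averaged rates are diagonal. Define $\chi_d$, the small angle $\chi_s$, and $\omega$ by

$$\chi_d+\chi_s=\gamma,\qquad \sin2\chi_s=\epsilon\sin2\chi_d,\qquad \omega=\frac{\sqrt\epsilon\,\sin\chi_d}{\cos\chi_s}=\frac{\sin\chi_s}{\sqrt\epsilon\,\cos\chi_d}, \tag{3}$$

so that $\tan2\chi_s=\epsilon\sin2\gamma/(1+\epsilon\cos2\gamma)$. With

$$T=t\cos\chi_s-p\cos\chi_d,\qquad P=-t\sin\chi_s-p\sin\chi_d, \tag{4}$$

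a comparison of the coefficients of $t$ and $p$ gives

$$A_d=e^{i\chi_d}\,(T-iP),\qquad A_s=-e^{i\chi_s}\,(P/\omega-i\omega T). \tag{5}$$

The CP conjugates $\bar A$ follow by reversing the sign of each explicit $i$.

Let $N=(|A|^2+|\bar A|^2)/2$ and $\delta=\arg(T/P)$. Since $N$ has no interference term, we can introduce an angle $\vartheta$ through

$$\begin{aligned}
\bar b\to\bar d:&\qquad |T|=\sqrt N\cos\tfrac\vartheta2,& |P|&=\sqrt N\sin\tfrac\vartheta2,\\
\bar b\to\bar s:&\qquad \omega|T|=\sqrt N\sin\tfrac\vartheta2,& |P|/\omega&=\sqrt N\cos\tfrac\vartheta2.
\end{aligned}\tag{6}$$

In the sign conventions of Ref. [2], the direct CP asymmetry is

$$C\equiv{\cal A}^{\rm dir}_{\rm CP}=\mp\sin\vartheta\sin\delta, \tag{7}$$

with the upper sign for $\bar b\to\bar d$. For the $B_q$ decays into CP eigenstates,

$$-{\cal A}_{\Delta\Gamma}+i{\cal A}^{\rm mix}_{\rm CP}=e^{i\phi_q}\frac{A\bar A^*}{N}=e^{i(\phi_q+2\chi_q)}\,(\cos\vartheta-i\sin\vartheta\cos\delta). \tag{8}$$

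The measured phase is therefore $\phi_q^{\rm eff}=\phi_q+2\chi_q-\psi$, where

$$\sqrt{1-C^2}\,\cos\psi=\cos\vartheta,\qquad \sqrt{1-C^2}\,\sin\psi=\sin\vartheta\cos\delta. \tag{9}$$

In particular, $\Delta\phi_{KK}\equiv\phi_s^{\rm eff}-\phi_s=2\chi_s-\psi_{KK}$.

Differentiating the first relation in (9) gives

$$d\psi=\frac{d\vartheta}{\cos\delta}-\frac{\cos\vartheta\tan\delta}{1-C^2}\,dC. \tag{10}$$

This is the singularity mentioned above. A method that uses only the size of the tree amplitude and $C$ has diverging errors at $\delta=90^\circ$, and it leaves the sign of $\psi$ open.

To make the comparison with (1) direct, we use the data of Ref. [6], listed in Table 1. From the same source we take $\gamma=(64.9\pm4.5)^\circ$, $\phi_d=(44.4\pm1.6)^\circ$, $y_s=0.064$ and $f_K/f_\pi=1.1928$. With $\lambda=0.2252$ this gives $2\chi_s=2.43^\circ$, $2\chi_d=127.37^\circ$ and $\omega=0.2072$.

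| Label | Decay | Transition | BR $[10^{-6}]$ | $N$ | $C$ | ${\cal A}^{\rm mix}_{\rm CP}$ |
|---|---|---|---|---|---|---|
| $\pi\pi$ | $B^0_d\to\pi^+\pi^-$ | $\bar b\to\bar d$ | $5.12\pm0.19$ | 5.127 | $-0.320\pm0.038$ | $0.672\pm0.034$ |
| $KK$ | $B^0_s\to K^+K^-$ | $\bar b\to\bar s$ | $26.6\pm2.2$ | 29.22 | $0.172\pm0.031$ | $-0.139\pm0.032$ |
| $\pi K$ | $B^0_s\to\pi^+K^-$ | $\bar b\to\bar d$ | $5.8\pm0.7$ | 5.926 | $-0.225\pm0.012$ | |
| $K\pi$ | $B^0_d\to K^+\pi^-$ | $\bar b\to\bar s$ | $19.6\pm0.5$ | 19.79 | $0.0831\pm0.0034$ | |
| $\hat d$ | $B^0_d\to K^+K^-$ | $\bar b\to\bar d$ | $0.078\pm0.015$ | 0.0794 | | |
| $\hat s$ | $B^0_s\to\pi^+\pi^-$ | $\bar b\to\bar s$ | $0.70\pm0.10$ | 0.757 | | |

*Table 1: Input data. $N$ is the branching ratio multiplied by $M_{B_q}/M_{B_d}$ and divided by the phase-space factor $2|\vec p\,|/M_{B_q}$, for $\tau_{B_s}=\tau_{B_d}$. For $B_s$ decays it includes the factor $(1-y_s^2)/(1+{\cal A}_{\Delta\Gamma}y_s)$ [16], with ${\cal A}_{\Delta\Gamma}=-0.975$ for the CP eigenstates and zero otherwise.*

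For $B^0_d\to\pi^+\pi^-$ we find $\phi_d^{\rm eff}=134.82^\circ$, so that (7) and (9) yield

$$\vartheta_{\pi\pi}=40.78^\circ,\qquad\delta_{\pi\pi}=29.33^\circ. \tag{11}$$

This corresponds to $d=0.52$ and $\theta=146^\circ$, as in Ref. [6]. We discard the solution $\phi_d^{\rm eff}=45.18^\circ$, which would require $|P_{\pi\pi}|>2|P_{K\pi}|$.

## 3 Double Ratios Free of First-Order $U$-Spin Breaking

We define two complex numbers $x$ and $r$ by

$$(1-x)^2=\frac{T_{K\pi}\,T_{\pi K}}{T_{\pi\pi}\,T_{KK}},\qquad (1-r)^2=\frac{P_{K\pi}\,P_{\pi K}}{P_{\pi\pi}\,P_{KK}}, \tag{12}$$

taking the roots near $x=r=0$. The same six mesons appear in each numerator and denominator, so the phase conventions of the states drop out. Let $\mu=m_s-m_d$ at fixed $m_s+m_d$. We claim that

$$x=\left[\frac{T_{\hat d}\,T_{\hat s}}{T_{\pi\pi}T_{KK}}\right]^{1/2}+\eta_T,\qquad r=\left[\frac{P_{\hat d}\,P_{\hat s}}{P_{\pi\pi}P_{KK}}\right]^{1/2}+\eta_P,\qquad \eta_{T,P}={\cal O}(\mu^2). \tag{13}$$

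To show this, let $X$ stand for $T$ or $P$. The combinations (4) are the same for both transitions, so the operators that generate $X$ form a $U$-spin doublet. At $\mu=0$ there are two reduced amplitudes, $X_1$ and $X_0$, for triplet and singlet final states [12]:

$$X_{K\pi}=X_{\pi K}=X_1,\qquad X_{\pi\pi}=X_{KK}=\tfrac12(X_0+X_1),\qquad X_{\hat d}=X_{\hat s}=\tfrac12(X_0-X_1). \tag{14}$$

Hence $X_{\pi K}/X_{\pi\pi}=1-X_{\hat d}/X_{\pi\pi}$. This is (13) with $\eta=0$, and it fixes the branch of the square roots.

For $\mu\neq0$, QCD and QED are invariant under the exchange $d\leftrightarrow s$ combined with $\mu\to-\mu$. Therefore

$$X_{KK}(\mu)=X_{\pi\pi}(-\mu),\qquad X_{K\pi}(\mu)=X_{\pi K}(-\mu),\qquad X_{\hat s}(\mu)=X_{\hat d}(-\mu). \tag{15}$$

Every product in (12) and (13) pairs an amplitude with its partner and is thus even in $\mu$. So $\eta_X$ is even and vanishes at $\mu=0$. Expanding in $\mu$ about non-vanishing amplitudes, as in any treatment of $U$-spin breaking, gives (13). No factorization or heavy-quark expansion has been used.

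The size of $\eta_X$ has to be estimated. Suppose first that the breaking multiplies each topology by one factor per quark line, as form factors and decay constants do. Let $a_d$ and $a_s$ be the annihilation fractions of $X_{\pi\pi}$ and $X_{KK}$. The square root in (13) is then $a=\sqrt{a_da_s}$, and the double ratio equals

$$(1-a_d)(1-a_s)=(1-a)^2-(\sqrt{a_d}-\sqrt{a_s})^2 .$$

The last term is below $0.01$ even for $a=0.2$ and $a_d/a_s=1.5$. What remains is the product of non-factorizable corrections on two different quark lines. Allowing 20% for each changes a double ratio by 4%, so we assign $|\eta_X|\sim0.02$.

The moduli in (13) follow from the rates of the annihilation modes,

$$N_{\hat d}=|T_{\hat d}|^2+|P_{\hat d}|^2,\qquad N_{\hat s}=|P_{\hat s}|^2/\omega^2+\omega^2|T_{\hat s}|^2. \tag{16}$$

We set $\nu_X\equiv|X_{\hat s}/X_{\hat d}|=1\pm0.2$; this breaking acts only on amplitudes that are already small. The central values are $|P_{\hat s}|^2=0.0324$ and $|T_{\hat d}|^2=0.0470$. With $|P_{\pi\pi}P_{KK}|=0.879$ and $|T_{\pi\pi}T_{KK}|=5.67$, we obtain

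$$|x|\le x_0=0.091,\qquad |r|\le r_0=0.192, \tag{17}$$

up to uncertainties that we propagate below. Here $|T_{KK}|$ is taken from (21) at $x=r=0$. It is larger at the points that saturate our upper bounds, so this choice is conservative. The phases of $x$ and $r$ are left arbitrary.

## 4 The Strong Phase of $B^0_s\to K^+K^-$

We need one dynamical input. The decays $B^0_d\to K^+\pi^-$ and $B^0_d\to\pi^+\pi^-$ share the $B\to\pi$ transition. Once the exchange topology is removed by the factor $1-x$, their tree amplitudes differ only in the emitted meson. As is customary [17], we write

$$\kappa\equiv\frac{|T_{K\pi}|}{|1-x|\,|T_{\pi\pi}|}=\frac{f_K}{f_\pi}\,(1\pm0.07). \tag{18}$$

The 7% is the allowance made in Ref. [6] for non-factorizable breaking in $t$. It consists of 1% for the colour-allowed tree, which is known at two loops [18], 4% for exchange and 5% for penguin contributions. We keep it unchanged, although the penguin $P^{(ct)}$ enters $T$ only with the relative weight $1-\cos\chi_d/(R_b\cos\chi_s)\approx-0.14$ for $R_b\approx0.39$, compared with 1 in $t$.

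Let $u=|1-x|$ and $v=|1-r|$, and define

$$R_d=\frac{N_{\pi\pi}}{N_{K\pi}}=0.259,\qquad R_s=\frac{N_{\pi K}}{N_{KK}}=0.203.$$

Each ratio compares two decays of the same meson. We insert (6) into (18), into the modulus of the $P$ relation in (12), and into the modulus of the $T$ relation combined with (18). This gives, in turn,

$$\sin\frac{\vartheta_{K\pi}}2=k_1u,\qquad k_1=\kappa\,\omega\sqrt{R_d}\,\cos\frac{\vartheta_{\pi\pi}}2=0.1179, \tag{19}$$

$$\sin\frac{\vartheta_{\pi K}}2=k_2v^2\left[\frac{\cos(\vartheta_{KK}/2)}{\cos(\vartheta_{K\pi}/2)}\right],\qquad k_2=\sqrt{\frac{R_d}{R_s}}\,\sin\frac{\vartheta_{\pi\pi}}2=0.3938, \tag{20}$$

$$\sin\frac{\vartheta_{KK}}2=\frac{k_3}{u}\cos\frac{\vartheta_{\pi K}}2,\qquad k_3=\kappa\,\omega\sqrt{R_s}=0.1113. \tag{21}$$

The phase of the quotient of the two relations in (12) gives

$$\delta_{KK}=\delta_{K\pi}+\delta_{\pi K}-\delta_{\pi\pi}-2\arg(1-x)+2\arg(1-r). \tag{22}$$

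Equations (19)–(22) are exact. The bracket in (20) differs from 1 by less than 0.5%, which affects $\delta_{\pi K}$ at the level of $0.1^\circ$, and we drop it.

The two flavour-specific phases now follow from their well-measured asymmetries:

$$\delta_{K\pi}(u)=\arcsin\frac{C_{K\pi}}{2k_1u\sqrt{1-k_1^2u^2}},\qquad \delta_{\pi K}(v)=\arcsin\frac{|C_{\pi K}|}{2k_2v^2\sqrt{1-k_2^2v^4}}. \tag{23}$$

We take the acute solutions. In the symmetry limit both phases lie within $\arcsin x_0+\arcsin r_0=16^\circ$ of $\delta_{\pi\pi}$, so an obtuse solution would require a breaking of more than $100^\circ$.

By the cosine rule, $|x|\le x_0$ is equivalent to $|u-1|\le x_0$ together with

$$|\arg(1-x)|\le\alpha(u,x_0)\equiv\arccos\frac{1+u^2-x_0^2}{2u}, \tag{24}$$

and likewise for $r$. The dependence of (22) on $x$ and $r$ separates, and we arrive at

$$\boxed{\ \delta_{KK}\le\delta_{\max}=\max_uF(u)+\max_vG(v)-\delta_{\pi\pi}\ } \tag{25}$$

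with

$$F(u)=\delta_{K\pi}(u)+2\alpha(u,x_0),\qquad G(v)=\delta_{\pi K}(v)+2\alpha(v,r_0).$$

Moreover, (21) decreases with both $u$ and $v$, so $\vartheta_{KK}\le\vartheta_{\max}$, where

$$\sin\frac{\vartheta_{\max}}2=\frac{k_3}{1-x_0}\sqrt{1-k_2^2(1-r_0)^4}. \tag{26}$$

Each bound is attained for suitable phases of $x$ and $r$. Table 2 shows $F$ and $G$ around their maxima.

| $u$ | 0.96 | 0.97 | 0.98 | 0.99 | 1.00 |
|---|---|---|---|---|---|
| $F$ | $31.24^\circ$ | $31.44^\circ$ | $31.50^\circ$ | $31.42^\circ$ | $31.21^\circ$ |

| $v$ | 0.88 | 0.90 | 0.92 | 0.94 | 0.96 |
|---|---|---|---|---|---|
| $G$ | $41.12^\circ$ | $41.67^\circ$ | $41.86^\circ$ | $41.76^\circ$ | $41.43^\circ$ |

*Table 2: The functions entering (25), for the central inputs.*

We obtain

$$\delta_{\max}=\left(44.0\pm5.1|_{\rm input}\pm4.3|_{\rm theory}\right)^\circ,\qquad \vartheta_{\max}=\left(13.6\pm1.1|_{\rm input}\pm1.0|_{\rm theory}\right)^\circ. \tag{27}$$

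The opposite extremes are $\delta_{KK}\ge-23^\circ$ and $\vartheta_{KK}\ge9.7^\circ$. No CP asymmetry of $B^0_s\to K^+K^-$ has been used so far. The singular point $\delta_{KK}=90^\circ$ is far outside the allowed range, and $\psi_{KK}$ is positive.

The errors in (27) follow by linear propagation from

$$\begin{aligned}
d\delta_{\max}&=22^\circ\,d\ln\frac{C_{K\pi}|C_{\pi K}|}{k_1}-19^\circ\,d\ln k_2-d\delta_{\pi\pi}+119^\circ\,dx_0+132^\circ\,dr_0,\\
d\vartheta_{\max}&=13.7^\circ\left(d\ln k_3-0.07\,d\ln k_2+1.10\,dx_0+0.18\,dr_0\right).
\end{aligned}\tag{28}$$

We treat the inputs as independent and include their effect on $x_0$ and $r_0$. The $\eta_X$ enter as errors of $0.02$ on these two radii. Table 3 gives the budget.

| Source | $\delta_{\max}$ | $\vartheta_{\max}$ |
|---|---|---|
| $C_{\pi\pi}$ | $3.8^\circ$ | $0.04^\circ$ |
| ${\cal A}^{\rm mix}_{\rm CP}(B_d\to\pi^+\pi^-)$, $\phi_d$ | $<0.1^\circ$ | $0.08^\circ$ |
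| $C_{K\pi}$, $C_{\pi K}$ | $1.5^\circ$ | 0 |
| $\gamma$ | $0.7^\circ$ | $0.31^\circ$ |
| $N_{\pi\pi}$, $N_{K\pi}$ | $1.2^\circ$ | $0.04^\circ$ |
| $N_{\pi K}$ | $0.8^\circ$ | $0.84^\circ$ |
| $N_{KK}$ | $1.3^\circ$ | $0.61^\circ$ |
| $N_{\hat d}$, $N_{\hat s}$ | $2.2^\circ$ | $0.22^\circ$ |
| $\kappa$ | $1.9^\circ$ | $0.91^\circ$ |
| $\nu_T$, $\nu_P$ | $1.5^\circ$ | $0.20^\circ$ |
| $\eta_T$, $\eta_P$ | $3.5^\circ$ | $0.30^\circ$ |

*Table 3: Error budget. The last three rows form the theory error.*

The phase bound is stable in two useful ways. It barely depends on $\gamma$, because the changes in $\delta_{\pi\pi}$, $\delta_{\pi K}$ and $r_0$ compensate one another. It also hardly relies on $\nu_P$, because (16) lowers $x_0$ when $r_0$ grows: no value of $\nu_P$ raises $\delta_{\max}$ by more than $1^\circ$.

## 5 Determination of $\phi_s$

We now add the direct CP asymmetry. Since $C_{KK}>0$, we have $0<\delta_{KK}\le\delta_{\max}<90^\circ$. Equation (7) gives $\sin\vartheta_{KK}\cos\delta_{KK}=C_{KK}\cot\delta_{KK}$, and (9) then implies

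$$\boxed{\ \arcsin\frac{C_{KK}\cot\delta_{\max}}{\sqrt{1-C_{KK}^2}}\ \le\ 2\chi_s-\Delta\phi_{KK}\ \le\ \arccos\frac{\cos\vartheta_{\max}}{\sqrt{1-C_{KK}^2}}\ } \tag{29}$$

This is our main result. Numerically, it reads

$$\Delta\phi_{KK}\le-(8.0\pm3.2)^\circ,\qquad \Delta\phi_{KK}\ge-(6.9\pm3.0)^\circ. \tag{30}$$

The first error comes mainly from $\delta_{\max}$ ($2.5^\circ$) and $C_{KK}$ ($2.0^\circ$). The second comes mainly from $\vartheta_{\max}$ ($2.2^\circ$) and $C_{KK}$ ($1.9^\circ$). The central values cross by about $1^\circ$, well within the errors, because the measured $C_{KK}$ lies slightly above its allowed maximum.

To quote an interval, we relax each limit by one standard deviation. In the Gaussian approximation each relaxed limit holds with a probability of at least 84%. Both therefore hold with at least 68%, whatever their correlation and whatever the annihilation phases. This gives $-9.9^\circ\le\Delta\phi_{KK}\le-4.8^\circ$, or

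$$\Delta\phi_{KK}=-(7.3\pm2.5)^\circ. \tag{31}$$

Table 1 corresponds to $\phi_s^{\rm eff}=-(8.1\pm1.9)^\circ$, the other solution being excluded by the measured sign of ${\cal A}_{\Delta\Gamma}$ [5]. Combining it with (30) gives $\phi_s\ge-(0.1\pm3.7)^\circ$ and $\phi_s\le-(1.2\pm3.5)^\circ$. The same prescription yields

$$\phi_s=-(0.8\pm3.1)^\circ. \tag{32}$$

This agrees with the SM value of $-2.1^\circ$ and with the LHCb combination $-(2.3\pm1.0)^\circ$ from $\bar b\to\bar cc\bar s$ decays [19].

Compared with (1), the error of the hadronic shift is halved, and that of $\phi_s$ falls by more than 40%. The data and the 7% allowance for the tree amplitude are the same, and the form-factor ratio is no longer needed.

The size of this gain depends on the present data. It is greatest when $C_{KK}$ is large, since that is where (10) inflates the errors of the earlier method. The crossing in (30) also helps: had the two limits coincided, the half-width in (31) would be $3.1^\circ$.

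## 6 Target Regions for the CP Asymmetries and the Effective Lifetime

Equations (19)–(24) also give predictions that use no CP-violating observable of $B^0_s\to K^+K^-$. The angle $\tan\psi_{KK}=\tan\vartheta_{KK}\cos\delta_{KK}$ is smallest near $(u,v)=(1.03,0.96)$, where $\delta_{KK}=42^\circ$. It is largest near $(0.91,0.85)$, where $\delta_{KK}=3^\circ$. The resulting range is

$$-11.0^\circ\le\Delta\phi_{KK}\le-6.2^\circ, \tag{33}$$

with an uncertainty of about $1.5^\circ$ at each end. Inserting it into

$${\cal A}^{\rm mix}_{\rm CP}=\sqrt{1-C_{KK}^2}\,\sin(\phi_s+\Delta\phi_{KK}),\qquad {\cal A}_{\Delta\Gamma}=-\sqrt{1-C_{KK}^2}\,\cos(\phi_s+\Delta\phi_{KK})$$

gives the correlations with $\phi_s$ studied in Ref. [2]. For the SM value of $\phi_s$, (8) yields

$$-0.227\le{\cal A}^{\rm mix}_{\rm CP}\le-0.143,\qquad -0.987\le{\cal A}_{\Delta\Gamma}\le-0.973. \tag{34}$$

The endpoints are uncertain by about $0.025$ and by at most $0.006$, respectively. These windows are comparable in width to the predictions $-0.215^{+0.047}_{-0.060}$ and $-0.972^{+0.014}_{-0.009}$ of Ref. [2]. They do not require $\xi$, $\Delta\theta$, the form-factor ratio or the relation $C_{KK}\approx C_{K\pi}$.

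For the effective lifetime, let $f=(1+{\cal A}_{\Delta\Gamma})/(1-{\cal A}_{\Delta\Gamma})$ and $g=\Gamma_{\rm L}/\Gamma_{\rm H}=(1+y_s)/(1-y_s)$. The mean decay time of the untagged rate, which is proportional to $e^{-\Gamma_{\rm L}t}+fe^{-\Gamma_{\rm H}t}$, then satisfies

$$\tau_{K^+K^-}\Gamma_{\rm L}=\frac{1+fg^2}{1+fg},\qquad 1.0010\le\tau_{K^+K^-}\Gamma_{\rm L}\big|_{\rm SM}\le1.0021. \tag{35}$$

The direct CP asymmetry offers a test of the SM decay amplitudes that does not involve $\phi_s$. Its maximum is reached near $(u,v)=(0.95,0.91)$, so that

$$C_{KK}\le0.15\pm0.02. \tag{36}$$

The measured $0.172\pm0.031$ is compatible with this bound. Without annihilation we would find $\delta_{KK}=10^\circ$ and $C_{KK}=0.03$. The need for these topologies, pointed out in Ref. [6], therefore persists when first-order breaking of the penguin amplitudes is arbitrary. A future value well above (36) would signal NP in the decay amplitudes, or corrections much larger than those estimated in Sections 3 and 4.

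## 7 Towards an Optimal Determination of $\phi_s$

Three kinds of measurement would sharpen (32).

First, the branching ratios in $R_s$ dominate the input error of $\vartheta_{\max}$, and $C_{\pi\pi}$ dominates that of $\delta_{\max}$. A direct measurement of $R_s$ is free of the fragmentation ratio $f_s/f_d$.

Second, the differential $B^0_s\to K^-\ell^+\nu_\ell$ rate would fix $\vartheta_{KK}$ through the strategy of Ref. [9]. That normalization does not suffer from the unknown phase of $x$, so with very precise data it will be cleaner than (26). The phase bound (25) remains useful there: it removes the sign ambiguity of $\psi_{KK}$ and limits the factor $1/\cos\delta_{KK}$ in (10) to about 1.4.

Third, time-dependent analyses of the two annihilation modes would determine their angles $\vartheta$ and $\delta$; one for $B^0_s\to\pi^+\pi^-$ is under way at LHCb [20]. The moduli of $x$ and $r$ would then follow from (13) without $\nu_T$ and $\nu_P$, and to the same accuracy

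$$\arg x-\arg r=\tfrac12\left(\delta_{\hat d}+\delta_{\hat s}-\delta_{\pi\pi}-\delta_{KK}\right). \tag{37}$$

The only unknowns left are the common phase of $x$ and $r$, and $\phi_s$ itself. The two CP asymmetries of $B^0_s\to K^+K^-$ supply two equations for them. The bounds (29) would thus become a determination up to discrete ambiguities, with $\kappa$ as the only quantity affected by first-order breaking.

## 8 Conclusions

We have bounded the hadronic phase shift of $B^0_s\to K^+K^-$ from both sides using the six $B^0_{d,s}$ decays into two charged pions or kaons. The underlying double ratios are fixed by the annihilation modes up to second order in $U$-spin breaking. First-order breaking survives only in the tree ratio $\kappa$ and in the size of the small annihilation amplitudes. Our allowances for these effects and for the second-order terms are estimates, and their impact is listed in Table 3.

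The strong phase of $B^0_s\to K^+K^-$ is at most $(44\pm7)^\circ$. This excludes the region in which the existing extraction of $\phi_s$ becomes singular. On the same data, the error of $\Delta\phi_{KK}$ drops from $5.3^\circ$ to $2.5^\circ$, and we obtain $\phi_s=-(0.8\pm3.1)^\circ$ without form-factor input.

The measured direct CP asymmetry lies at the upper edge of the range allowed in the SM. Its next measurement will test that bound and will decide how narrow the interval for $\phi_s$ remains.
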